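\documentclass[leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Example}[Th]{Example}
\newtheorem{Qu}[Th]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NS}{\mathbb{N}^\ast}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vep}{\varepsilon}
\newcommand{\mob}{\boldsymbol{\mu}}
\newcommand{\lio}{\boldsymbol{\lambda}}
\newcommand{\Ch}{\ensuremath{(\mathbf{Ch})}}
\newcommand{\Chone}{\ensuremath{(\mathbf{Ch1})}}
\newcommand{\ChKL}{\ensuremath{(\mathbf{Ch}_{\K,\Lambda})}}
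\newcommand{\Sa}{\ensuremath{(\mathbf{S})}}
\newcommand{\Sz}{\ensuremath{(\mathbf{S}_0)}}
\newcommand{\Qgen}{\mbox{\rm Q-gen}}
\DeclareMathOperator{\re}{Re}

\title{Which Chowla correlations imply the Sarnak conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for abstract bounded real sequences, the vanishing of the Chowla correlations with orders in $\K$ and shifts in $\Lambda$ implies the Sarnak property if and only if $\K$ contains infinitely many even numbers and $\Lambda$ has positive upper Banach density. Sufficiency follows from an inequality that holds for all such sequences and for dynamical systems of any entropy. We construct sequences for which this inequality is sharp at every value of the entropy.
\end{abstract}

\tableofcontents

\section{Introduction}

The signs of the M\"obius function $\mob$ and of the Liouville function $\lio$ are expected to behave randomly, and two conjectures make this precise. The Chowla conjecture \cite{Cho}, in its version for $\mob$, predicts that
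\begin{equation}\label{chowla}
\sum_{n\le N}\mob^{i_1}(n+a_1)\cdots\mob^{i_k}(n+a_k)={\rm o}(N)
\end{equation}
whenever the shifts are distinct, the exponents belong to $\{1,2\}$, and some exponent is~$1$. The Sarnak conjecture \cite{Sa} predicts that
\begin{equation}\label{sarnak}
\sum_{n\le N}f(T^nx)\mob(n)={\rm o}(N)
\end{equation}
for all continuous functions $f$ and all points $x$ of a topological system $(X,T)$ of zero entropy. Sarnak proved that the first conjecture implies the second.

El Abdalaoui, Ku\l aga-Przymus, Lema\'nczyk and de la Rue \cite{AKLR} studied this implication with an arbitrary $z\in\{-1,0,1\}^{\NS}$ in place of $\mob$, where $\NS=\{1,2,\dots\}$. They call the two resulting properties \Ch{} and \Sz. They write \Sa{} when \eqref{sarnak} is required at every completely deterministic point of every system, and they prove
$$
\Ch\implies\Sa\iff\Sz.
$$
The first arrow (\cite{AKLR}, Theorem 4.10) cannot be reversed. It was extended to sequences with values in $\T\cup\{0\}$ by Shi \cite{Shi}. Later, Kanigowski, Ku\l aga-Przymus, Lema\'nczyk and de la Rue \cite{KKLR} proved Veech's conjecture: \Sa{} holds exactly when the zero coordinate is orthogonal to the Pinsker factor in each Furstenberg system of $z$ (see also \cite{LLR}). For $\lio$, Tao \cite{Tao} showed that the logarithmic versions of the two conjectures are equivalent.

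The Veech condition does not tell us which of the correlations \eqref{chowla} are needed to obtain \Sa. The proof in \cite{AKLR} uses all of them, in order to identify the distribution of $z$ given $z^2$. The moment proof (\cite{Tao}, Section~2) uses only even orders when $z=\pm1$, but it uses every even order.

Our purpose is to find out which orders and which shifts are really needed. For $z\colon\NS\to[-1,1]$ and a finite nonempty $A\subset\NS$, put
\begin{equation}\label{corr}
c_N(z,A):=\frac1N\sum_{n\le N}\prod_{a\in A}z(n+a),\qquad
\overline c(z,A):=\limsup_{N\to\infty}|c_N(z,A)|.
\end{equation}
We call $|A|$ the \emph{order} of this correlation; no squares occur in it. Given $\K,\Lambda\subset\NS$, let \ChKL{} be the condition that $\overline c(z,A)=0$ for all $A\subset\Lambda$ with $|A|\in\K$. Write $d(\Lambda)$ for the upper Banach density of $\Lambda$. Theorem~\ref{t:class} says that
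\begin{center}
\emph{\ChKL{} implies \Sa{} for all $z$ if and only if\\
$\K$ contains infinitely many even numbers and $d(\Lambda)>0$.}
\end{center}
The even elements of $\K$ may be arbitrarily sparse. For instance, the Sarnak conjecture follows from the Chowla conjecture for the orders $2,4,8,16,\dots$ and for shifts in one arithmetic progression.

The positive part is proved in Section~\ref{s:main} in a quantitative form, which assumes neither that correlations vanish nor that the entropy is zero. Let
\begin{equation}\label{gamma}
\gamma(z,\Lambda):=\liminf_{k\to\infty}\Big(\sup_{A\subset\Lambda,\ |A|=2k}\overline c(z,A)\Big)^{1/(2k)}.
\end{equation}
Theorem~\ref{t:main} states that, for every $z\colon\NS\to[-1,1]$, every $\Lambda$ with $d(\Lambda)>0$, every system and every continuous $f$ with $|f|\le1$,
\begin{equation}\label{main}
\limsup_{N\to\infty}\Big|\frac1N\sum_{n\le N}f(T^nx)z(n)\Big|
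\le\gamma(z,\Lambda)+D\Big(\frac{2h(x)}{d(\Lambda)}\Big).
\end{equation}
Here $h(x)\le h_{top}(T)$ is the supremum of the entropies of the measures for which $x$ is quasi-generic, and $D$ is the inverse of the Cram\'er function of a fair coin; one has $D(t)\le\sqrt{2t}$.

In Section~\ref{s:vs} we show that both assumptions on $(\K,\Lambda)$ are necessary, and we describe the sets of orders which force all correlations to vanish. We also prove a converse: up to small perturbations and passing to subsequences, each sequence with \Sa{} satisfies \ChKL{} with $\Lambda$ a progression.

Section~\ref{s:ex} concerns optimality. The term $\gamma(z,\Lambda)$ in \eqref{main} cannot be lowered when $h(x)=0$. If $\gamma(z,\Lambda)=0$ and $\Lambda=p\NS$, then the second term cannot be lowered for any value of the entropy. With all correlations vanishing, the optimal bound is $D(h(x))$. Thus, discarding all but an infinite set of even orders costs, in the worst case, exactly a factor~$2$ in the entropy. We also obtain a lower bound on the entropy of $z$, which answers the question in Section~5.3 of \cite{AKLR} in the negative. We do not claim that \eqref{main} is optimal when both of its terms are positive. All the results are abstract: no new case of \eqref{chowla} is proved for $\mob$.

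The new ingredient is the product inequality of Proposition~\ref{p:key}. When all orders vanish, its left-hand side equals $1$, and this is the starting point of Azuma's inequality for multiplicative systems \cite{Az}. The passage from exponential moments to entropy and the random covering in Section~\ref{s:ex} are standard in rate-distortion theory \cite{CT}. Related finite problems are the entropy of $k$-wise independent bits \cite{GP,BP}, where all orders up to $k$ vanish, and the forbidden distance theorem of Frankl and R\"odl \cite{FR}. Our constant $2$ is reminiscent of the fact that a doubly even binary code has rate at most $1/2$, see \cite{MS}. None of these results is used in the proof of Proposition~\ref{p:key}.

\section{Preliminaries}

Logarithms are natural, and $\T$ is the unit circle in $\C$. For a family of numbers or random variables $(v_i)$ and a finite set $A$, we write $v_A:=\prod_{i\in A}v_i$.

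\subsection{Measure-theoretical dynamical systems}

We denote by $H(Y)$ the Shannon entropy of a finite-valued random variable, and by $h(T,\nu)$ the Kolmogorov--Sinai entropy. The following form of the Gibbs variational inequality is classical.

\begin{Lemma}\label{l:gibbs}
Let $Y$ and $V$ be random vectors on the same space, with $Y$ finite-valued. Let $\Psi$ be bounded and measurable, and put $m(y):=\log\E e^{\Psi(y,V)}$. Then $\E\Psi(Y,V)\le H(Y)+\E m(Y)$.
\end{Lemma}
\begin{proof}
If $p$ is the distribution of $Y$, then
$$
\E\big(p(Y)e^{\Psi(Y,V)-m(Y)}\big)\le\sum_yp(y)\,\E e^{\Psi(y,V)-m(y)}=1.
$$
Take logarithms and apply Jensen's inequality.
\end{proof}

\subsection{Topological dynamical systems}

A \emph{system} is a homeomorphism $T$ of a compact metric space $X$. For $x\in X$, let $\Qgen(x)$ be the set of weak accumulation points of $\frac1N\sum_{n\le N}\delta_{T^nx}$, and let
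$$
h(x):=\sup\{h(T,\nu):\nu\in\Qgen(x)\}.
$$
The point $x$ is \emph{completely deterministic} if $h(x)=0$. The variational principle gives $h(x)\le h_{top}(T)$.

A bounded sequence $y$ is extended to $\Z$ by a constant and viewed as a point of a shift space, with shift $S$. The measures in $\Qgen(y)$ define its \emph{Furstenberg systems}. If $y$ takes finitely many values, $h_{top}(y)$ is the exponential growth rate of the number of blocks of length $n$ in $y$; it equals the entropy of the orbit closure of $y$. Counting blocks shows that
\begin{equation}\label{concat}
h_{top}(y)\le\tfrac1n\log|C|
\end{equation}
whenever some tail of $y$ is a concatenation of words from a set $C$ of words of length $n$.

\subsection{Density and large deviations}

For $\Lambda\subset\NS$, let $d(\Lambda):=\lim_{M\to\infty}\sup_t|\Lambda\cap[t,t+M)|/M$.

\begin{Lemma}\label{l:window}
Suppose that $d:=d(\Lambda)>0$. For every $M\ge1$ there is $W\subset\{0,\dots,M-1\}$ with $|W|\ge dM$ such that $\Lambda$ contains infinitely many pairwise disjoint translates of $W$.
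\end{Lemma}
\begin{proof}
If $|\Lambda\cap[t,t+M)|\le\lceil dM\rceil-1$ for all large $t$, then $d(\Lambda)<d$. So infinitely many of the sets $(\Lambda-t)\cap[0,M)$ have at least $dM$ elements, and one such set occurs for infinitely many $t$.
\end{proof}

For $0\le q\le1$, let
\begin{equation}\label{cramer}
I(q):=\sup_{b\ge0}\,(bq-\log\cosh b)=\frac{1+q}2\log(1+q)+\frac{1-q}2\log(1-q).
\end{equation}
This is an increasing bijection of $[0,1]$ onto $[0,\log2]$, and $I(q)\ge q^2/2$. We denote its inverse by $D$ and set $D(t):=1$ for $\log2<t\le\infty$. By Stirling's formula, the proportion of words in $\{-1,1\}^n$ with sum at least $qn$ is $e^{-n(I(q)+{\rm o}(1))}$.

\section{A part of the Chowla conjecture vs.\ the Sarnak conjecture}\label{s:main}

\subsection{Basic definitions}

Recall the notation \eqref{corr} and \eqref{gamma}.

\begin{Def}
A bounded real sequence $z$ satisfies \ChKL{} if $\overline c(z,A)=0$ for every $A\subset\Lambda$ with $|A|\in\K$. As in \cite{AKLR}, the case $\K=\Lambda=\NS$ is called \Chone.
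\end{Def}

\begin{Def}
A bounded sequence $z$ satisfies \Sa{} if $\frac1N\sum_{n\le N}f(T^nx)z(n)\to0$ for every system $(X,T)$, every $f\in C(X)$ and every $x\in X$ with $h(x)=0$.
\end{Def}

For a stationary process $\mathbf Z=(Z_n)_{n\in\Z}$ with values in $[-1,1]$, we define $\gamma(\mathbf Z,\Lambda)$ by \eqref{gamma} with $|\E Z_A|$ in place of $\overline c(z,A)$. If $\mathbf Z$ is the coordinate process of a Furstenberg system of $z$, then $|\E Z_A|\le\overline c(z,A)$. Hence
\begin{equation}\label{gg}
\gamma(\mathbf Z,\Lambda)\le\gamma(z,\Lambda).
\end{equation}
Note also that \ChKL{} gives $\gamma(z,\Lambda)=0$ as soon as $\K$ contains infinitely many even numbers.

\subsection{About correlations of even order}

In this section we prove the following inequality.

\begin{Prop}\label{p:key}
Let $\mathbf Z$ be a stationary process with values in $[-1,1]$, and let $\gamma\ge\gamma(\mathbf Z,\Lambda)$. Let $W\subset\Z$ be a finite nonempty set which has infinitely many pairwise disjoint translates contained in $\Lambda$. Then
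\begin{equation}\label{key}
\E\prod_{i\in W}(1+\theta_iZ_i)\le\prod_{i\in W}\Big(\sqrt{1+\theta_i^2}+\gamma|\theta_i|\Big)
\qquad\text{for all }\theta\in[-1,1]^W.
\end{equation}
\end{Prop}

We first need a lemma on polynomials. Let $J$ be a finite set, and give each variable $\xi_j$, $j\in J$, an integer weight $w_j\ge1$. Degree and homogeneity refer to these weights, and monomials have coefficient $1$. For $\tau\in\T$, put $\tau\cdot\xi:=(\tau^{w_j}\xi_j)_{j\in J}$. A homogeneous $F$ of degree $e$ then satisfies $F(\tau\cdot\xi)=\tau^eF(\xi)$. Given $\gamma>0$ and a polynomial $g=\sum_Ga_GG$, written as a combination of monomials, let
$$
\|g\|_\gamma:=\sum_G|a_G|\gamma^{\deg G}.
$$
This norm is submultiplicative.

\begin{Lemma}\label{l:peak}
Let $P$ be a probability measure on $\R^J$ with compact support $\Omega$. Assume that, for infinitely many even $k$,
\begin{equation}\label{moments}
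\Big|\int G\,dP\Big|\le\gamma^k\quad\text{for all monomials $G$ of degree $k$}.
\end{equation}
Let $g$ be a real polynomial such that
$$
M:=\max\{|g(\tau\cdot\xi)|:\tau\in\T,\ \xi\in\Omega\}>\|g\|_\gamma.
$$
Then this maximum is attained at some $(\tau,\xi)$ with $\tau\notin\R$.
\end{Lemma}

\begin{proof}
Suppose that the maximum is attained only with $\tau=\pm1$. Averaging $P$ with its image under $\xi\mapsto(-1)\cdot\xi$ affects neither this assumption, nor $M$, nor \eqref{moments}. We may therefore assume that $\Omega$ is invariant under this map. The set $E:=\{\xi\in\Omega:|g(\xi)|=M\}$ is then compact and nonempty. Let $\eta$ be a point of $E$ of largest Euclidean norm, and let
$$
\ell(\xi):=\sum_{j\in J}\eta_j\xi_j+|\eta|^2+1.
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{ell}
0<\ell(\xi)<\ell(\eta)\qquad\text{for }\xi\in E\setminus\{\eta\}.
\end{equation}

\smallskip\noindent\emph{Step 1: monomials which do not vanish at $\eta$.}
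No non-real $\tau\in\T$ satisfies $\tau\cdot\eta=\eta$, since otherwise the maximum would be attained at $(\tau,\eta)$. Hence $\eta\ne0$, and the weights $w_j$ with $\eta_j\neq0$ have greatest common divisor $1$ or $2$. So there is $e_0$ such that each even integer at least $e_0$ is the degree of a monomial which does not vanish at $\eta$.

Choose an infinite set $\K_0$ of even $k$ which satisfy \eqref{moments} and lie in a single class modulo $4$. Let $L$ be plus or minus a monomial, such that $\deg L$ lies in this class and $L(\eta)>0$. The set
$$
V:=\{\xi\in\Omega:L(\xi)\le0\}
$$
is compact and does not contain $\eta$. It is invariant under $\xi\mapsto(-1)\cdot\xi$, because $\deg L$ is even.

\smallskip\noindent\emph{Step 2: a homogeneous polynomial which is large at $\eta$.}
We claim that there is a real homogeneous $F$ with
\begin{equation}\label{F}
|F(\eta)|>B:=\max\Big(\|F\|_\gamma,\ \sup_V|F|\Big),
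\end{equation}
where a supremum over the empty set is $0$.

Consider the compact set $V':=\{\tau\cdot\xi:\tau\in\T,\ \xi\in V\}\subset\C^J$. On $V'$ we have $|g|\le M$, with equality only at points of $E\cap V$. At those points $|\ell|<\ell(\eta)$, by \eqref{ell}. Thus $|g|$ is bounded by a constant smaller than $M$ on the compact set $\{\xi\in V':|\ell(\xi)|\ge\ell(\eta)\}$. It follows that, for large $n$, the polynomial $g_1:=g^n\ell$ satisfies $|g_1|<M^n\ell(\eta)=|g_1(\eta)|$ everywhere on $V'$. Also $\|g_1\|_\gamma\le\|g\|_\gamma^n\|\ell\|_\gamma<M^n\ell(\eta)$ for large $n$. Fixing such an $n$, we have
$$
B_1:=\max\Big(\|g_1\|_\gamma,\ \sup_{V'}|g_1|\Big)<|g_1(\eta)|.
$$
The homogeneous component of degree $e$ of $g_1^r$ is
$$
F_e(\xi)=\int_\T\tau^{-e}g_1(\tau\cdot\xi)^r\,d\tau,
$$
where $d\tau$ is the normalized Haar measure. So $\sup_V|F_e|\le B_1^r$, and $\|F_e\|_\gamma\le\|g_1^r\|_\gamma\le B_1^r$. There are at most $r\deg g_1+1$ components, and one of them has modulus at least $|g_1(\eta)|^r/(r\deg g_1+1)$ at $\eta$. This exceeds $B_1^r$ when $r$ is large, which proves the claim. The degree $e$ of $F$ is positive, as a constant cannot satisfy \eqref{F}.

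\smallskip\noindent\emph{Step 3: the contradiction.}
For $k\in\K_0$ the integer $(k-\deg L)/2$ is even. When $k$ is large, we can write it as $2en+e'$, with $n\geq 1$, $e'$ even and $e_0\le e'<e_0+2e$. After shrinking $\K_0$, we may assume that $e'$ does not depend on $k$. Let $G$ be a monomial of degree $e'$ with $G(\eta)\ne0$. Then
$$
R_n:=LG^2F^{4n}
$$
is homogeneous of degree $k$, so \eqref{moments} yields
\begin{equation}\label{upper}
\int R_n\,dP\le\|R_n\|_\gamma\le\|LG^2\|_\gamma\,B^{4n}.
\end{equation}
On the other hand, $R_n\ge0$ on $\Omega\setminus V$, and $|R_n|\le B^{4n}\sup_\Omega|LG^2|$ on $V$. Fix $B'$ with $B<B'<|F(\eta)|$. On some neighborhood of $\eta$, the function $LG^2$ is bounded below by a positive constant and $|F|\ge B'$. This neighborhood has positive measure, since $\eta\in\Omega$. Therefore
$$
\int R_n\,dP\ge c\,(B')^{4n}-CB^{4n}
$$
with $c>0$ and $C$ independent of $n$. For large $k\in\K_0$ this contradicts \eqref{upper}.
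\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
By continuity we may assume that $\gamma>\gamma(\mathbf Z,\Lambda)$. Then, for infinitely many even $k$,
\begin{equation}\label{hyp}
|\E Z_A|\le\gamma^k\qquad\text{for all }A\subset\Lambda\text{ with }|A|=k.
\end{equation}
Let $J$ be the set of nonempty subsets of $W$, and give $\xi_A$ the weight $|A|$. Let $\Delta\subset\R^J$ be the compact convex set of all vectors
\begin{equation}\label{Delta}
\xi_A=\sum_{\sigma\in\{-1,1\}^W}p(\sigma)\,\sigma_A\qquad(A\in J),
\end{equation}
where $p$ is a probability distribution. Taking for $p$ a product distribution, we see that $(v_A)_{A\in J}\in\Delta$ for each $v\in[-1,1]^W$.

Let $W+t_1,W+t_2,\dots$ be disjoint subsets of $\Lambda$. The random vectors
$$
\xi^{(R)}_A:=\frac1R\sum_{j\le R}Z_{A+t_j}\qquad(A\in J)
$$
take values in $\Delta$. Let $P$ be a weak accumulation point of their distributions as $R\to\infty$, and let $\Omega\subset\Delta$ be its support. By stationarity,
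\begin{equation}\label{bary}
\int\xi_A\,dP=\E Z_A.
\end{equation}
Consider a monomial $\xi_{A_1}\cdots\xi_{A_r}$ of degree $k$, where the sets $A_i$ may repeat. Its expectation at $\xi^{(R)}$ is the average of $\E(Z_{A_1+t_{j_1}}\cdots Z_{A_r+t_{j_r}})$ over $j_1,\dots,j_r\le R$. If the indices $j_i$ are distinct, this term is $\E Z_A$ for a set $A\subset\Lambda$ with $|A|=k$. The remaining terms form a proportion at most $r^2/R$. Hence \eqref{hyp} implies \eqref{moments}.

For $\varphi\in[-\pi/4,\pi/4]^W$, and with the convention $\xi_\varnothing=1$, define
$$
g_\varphi(\xi):=\sum_{A\subset W}\xi_A\prod_{i\in A}\sin\varphi_i\prod_{i\in W\setminus A}\cos\varphi_i,
\qquad
u(\varphi):=\prod_{i\in W}(1+\gamma|\sin\varphi_i|).
$$
Then $\|g_\varphi\|_\gamma=\prod_i(\cos\varphi_i+\gamma|\sin\varphi_i|)\le u(\varphi)$. For $\xi$ as in \eqref{Delta} and $\tau\in\T$,
$$
g_\varphi(\tau\cdot\xi)=\sum_\sigma p(\sigma)\prod_{i\in W}(\cos\varphi_i+\tau\sigma_i\sin\varphi_i).
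$$
Define $\varphi^\tau\in[-\pi/4,\pi/4]^W$ by $\sin2\varphi_i^\tau=(\re\tau)\sin2\varphi_i$. We have
$$
|\cos\varphi_i+\tau\sigma_i\sin\varphi_i|^2=1+\sigma_i(\re\tau)\sin2\varphi_i=(\cos\varphi^\tau_i+\sigma_i\sin\varphi_i^\tau)^2,
$$
and the expression in the last parentheses is nonnegative. Consequently,
\begin{equation}\label{contract}
|g_\varphi(\tau\cdot\xi)|\le g_{\varphi^\tau}(\xi)\qquad(\xi\in\Delta,\ \tau\in\T).
\end{equation}

Let $\varrho$ be the maximum of $g_\varphi(\xi)/u(\varphi)$ over all $\varphi$ and all $\xi\in\Omega$, and suppose that $\varrho>1$. Among the maximizing pairs choose $(\varphi,\xi)$ with $\sum_i|\varphi_i|$ smallest. Then $\varphi\ne0$, because $g_0=u(0)=1$. Since $|\varphi_i^\tau|\le|\varphi_i|$, \eqref{contract} gives
$$
|g_\varphi(\tau\cdot\xi')|\le g_{\varphi^\tau}(\xi')\le\varrho\,u(\varphi^\tau)\le\varrho\,u(\varphi)
\qquad(\xi'\in\Omega,\ \tau\in\T).
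$$
There is equality throughout for $(\tau,\xi')=(1,\xi)$. If $\tau\notin\R$, then $\sum_i|\varphi_i^\tau|<\sum_i|\varphi_i|$, so the middle inequality is strict by the choice of $\varphi$. Thus the maximum of $|g_\varphi(\tau\cdot\xi')|$ equals $\varrho\,u(\varphi)>\|g_\varphi\|_\gamma$, and it is attained only at real $\tau$. This contradicts Lemma~\ref{l:peak}.

We have shown that $g_\varphi\le u(\varphi)$ on $\Omega$ for every $\varphi$. Integrating and using \eqref{bary}, we get
$$
\E\prod_{i\in W}(\cos\varphi_i+Z_i\sin\varphi_i)\le u(\varphi).
$$
Division by $\prod_i\cos\varphi_i$ gives \eqref{key} with $\theta_i=\tan\varphi_i$.
\end{proof}

\begin{Cor}\label{c:mgf}
Let $\psi(\beta):=\gamma|\beta|+\frac12\log\cosh2\beta$. Under the assumptions of Proposition~\ref{p:key}, for all real $\beta_i$,
$$
\log\E\exp\Big(\sum_{i\in W}\beta_iZ_i\Big)\le\sum_{i\in W}\psi(\beta_i).
$$
\end{Cor}
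\begin{proof}
By convexity, $e^{\beta v}\le\cosh\beta\,(1+v\tanh\beta)$ for $|v|\le1$. Apply \eqref{key} with $\theta_i=\tanh\beta_i$, and note that
$$
\cosh\beta\,\Big(\sqrt{1+\tanh^2\beta}+\gamma|\tanh\beta|\Big)=\sqrt{\cosh2\beta}+\gamma|\sinh\beta|\le e^{\psi(\beta)},
$$
because $|\sinh\beta|\le|\beta|\cosh\beta\le|\beta|\sqrt{\cosh2\beta}$.
\end{proof}

\subsection{\texorpdfstring{\ChKL{} implies \Sa}{(Ch K,Lambda) implies (S)}}

\begin{Th}\label{t:main}
Let $z\colon\NS\to[-1,1]$, and let $\Lambda\subset\NS$ satisfy $d(\Lambda)>0$. For every system $(X,T)$, every $x\in X$ and every $f\in C(X)$ with $|f|\le1$,
$$
\limsup_{N\to\infty}\Big|\frac1N\sum_{n\le N}f(T^nx)z(n)\Big|
\le\gamma(z,\Lambda)+D\Big(\frac{2h(x)}{d(\Lambda)}\Big).
$$
In particular, $z$ satisfies \Sa{} if $\gamma(z,\Lambda)=0$. This is the case if $z$ satisfies \ChKL{} and $\K$ contains infinitely many even numbers.
\end{Th}

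We begin with the measure-theoretic version.

\begin{Lemma}\label{l:joining}
Let $U$ be an automorphism of a standard probability space, and let $Y,Z$ be measurable functions with values in $[-1,1]$. Put $Z_n:=Z\circ U^n$, and let $\gamma\ge\gamma(\mathbf Z,\Lambda)$ and $d:=d(\Lambda)>0$. If $Y$ is measurable with respect to a factor of entropy at most $h$, then $\E(YZ)\le\gamma+D(2h/d)$.
\end{Lemma}
\begin{proof}
By uniform approximation we may assume that $Y$ takes finitely many values. Put $Y_n:=Y\circ U^n$ and $q:=\E(YZ)$. Fix $\beta\ge0$ and $M\geq 1$, and take $W$ from Lemma~\ref{l:window}. Apply Lemma~\ref{l:gibbs} to the vectors $(Y_i)_{i\in W}$ and $(Z_i)_{i\in W}$, with $\Psi(y,v)=\beta\sum_{i\in W}y_iv_i$. The function $\psi$ is even and increases on $[0,\infty)$, so Corollary~\ref{c:mgf} gives $m(y)\le|W|\psi(\beta)$. Hence
$$
\beta q|W|\le H(Y_0,\dots,Y_{M-1})+|W|\psi(\beta).
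$$
Divide by $|W|\ge dM$ and let $M\to\infty$. We obtain $\beta q\le h/d+\psi(\beta)$, that is,
$$
2\beta(q-\gamma)-\log\cosh2\beta\le2h/d\qquad\text{for all }\beta\ge0.
$$
If $q>\gamma$, this means that $I(q-\gamma)\le2h/d$, by \eqref{cramer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $(N_j)$ along which the upper limit is attained and
$$
\frac1{N_j}\sum_{n\le N_j}\delta_{(T^nx,S^nz)}\longrightarrow\rho,
$$
where $\rho$ is a $T\times S$-invariant measure on $X\times[-1,1]^\Z$. Let $Z$ be the zero coordinate in $[-1,1]^\Z$. The upper limit equals $|\int fZ\,d\rho|$. After multiplying $f$ by a constant of modulus one, it equals $\int YZ\,d\rho$ with $Y:=\re f$. The first marginal of $\rho$ belongs to $\Qgen(x)$, so its entropy is at most $h(x)$. The second marginal belongs to $\Qgen(z)$, so \eqref{gg} holds. Now apply Lemma~\ref{l:joining}.
\end{proof}

\begin{Remark}\label{r:subseq}
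Only limit measures enter the proof. Hence the theorem remains true if the averages in \eqref{corr} and in the conclusion are all taken along one sequence $(N_j)$. It also holds with logarithmic averages throughout.
\end{Remark}

\begin{Remark}
Suppose that $z$ takes values in the closed unit disc. Define $\gamma(z,\Lambda)$ using only those correlations of order $2k$ in which exactly $k$ factors are conjugated. Then \eqref{main} holds with the right-hand side doubled. Indeed, take the product of $\rho$ with Haar measure on $\T\ni\zeta$, let the transformation act trivially on $\T$, and apply Lemma~\ref{l:joining} to $Y':=\re(\zeta\overline f)$ and $Z':=\re(\zeta Z)$. A correlation of $Z'$ of order $2k$ is $4^{-k}$ times a sum of $\binom{2k}k$ correlations of the above type, while $\E(Y'Z')=\frac12\re\int fZ\,d\rho$.
\end{Remark}

\begin{Remark}
If $\lio$ satisfies \ChKL, with infinitely many even numbers in $\K$ and $d(\Lambda)>0$, then the Sarnak conjecture holds for $\lio$. Partial summation and the main theorem of \cite{Tao} then give the logarithmic Chowla conjecture for all orders and all shifts.
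\end{Remark}

\section{\texorpdfstring{\ChKL{}}{(Ch K,Lambda)} vs.\ other properties}\label{s:vs}

\subsection{Even orders and positive density are necessary}

\begin{Th}\label{t:class}
For $\K,\Lambda\subset\NS$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\K$ contains infinitely many even numbers and $d(\Lambda)>0$;
\item[(b)] every bounded real sequence satisfying \ChKL{} satisfies \Sa;
\item[(c)] no $z\in\{-1,1\}^{\NS}$ with $h_{top}(z)=0$ satisfies \ChKL.
\end{enumerate}
\end{Th}

Processes of zero entropy with any prescribed finite degree of independence are known, see Flaminio \cite{Fl}. The next construction also handles sparse sets of shifts. It is a nested form of the Gilbert--Varshamov argument for linear codes \cite{MS}.

\begin{Prop}\label{p:codes}
Let $\cH$ be a nonempty family of finite subsets of $\Z$, closed under translations and under taking subsets. Suppose that
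$$
\max\{|A|:A\in\cH,\ A\subset[1,n]\}={\rm o}(n).
$$
Then there is $z\in\{-1,1\}^{\NS}$ with $h_{top}(z)=0$ such that $\overline c(z,A)=0$ whenever $|A|$ is odd or $\varnothing\ne A\in\cH$.
\end{Prop}

\begin{proof}
Let $n_j:=2^j$. The subsets of $[1,n_j]$ form a vector space over $\mathbb F_2$ under symmetric difference. Call a subspace \emph{admissible} if all its members have even cardinality and none of its nonempty members belongs to $\cH$. Put $V_0:=\{\varnothing\}$. If $V_j$ is admissible, so is
$$
\{A\cup(A'+n_j):A,A'\in V_j\},
$$
since both halves of a member of $\cH$ lie in $\cH$. Let $V_{j+1}$ be a maximal admissible subspace containing this one.

Let $\cH_j$ consist of the members of $\cH$ contained in $[1,n_j]$. By assumption, $|\cH_j|=e^{{\rm o}(n_j)}$. Every $A\subset[1,n_j]$ of even cardinality belongs to $V_j+\cH_j$, for otherwise $A$ could be adjoined to $V_j$. So $2^{n_j-1}\le|V_j|\,|\cH_j|$. The group
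$$
C_j:=\{w\in\{-1,1\}^{n_j}:w_A=1\text{ for all }A\in V_j\}
$$
therefore satisfies
\begin{equation}\label{code}
|C_j|=\frac{2^{n_j}}{|V_j|}=e^{{\rm o}(n_j)},\qquad C_{j+1}\subset C_j\times C_j,\qquad\sum_{w\in C_j}w_A=0\ \text{ for }A\notin V_j.
\end{equation}

Let $B_j$ be the block obtained by writing all the words of $C_j$ one after another. Choose $r_j$ with $r_j|B_j|\ge j|B_{j+1}|$. Let $z$ consist of $r_1$ copies of $B_1$, followed by $r_2$ copies of $B_2$, and so on. For each $j$, a tail of $z$ is a concatenation of words from $C_j$. By \eqref{concat} and \eqref{code}, $h_{top}(z)=0$.

Now let $A\subset[1,a]$ be of odd cardinality or a nonempty member of $\cH$. For $0\le t\le n_j-a$ we have $A+t\notin V_j$, so $\sum_{w\in C_j}w_{A+t}=0$. Hence a complete copy of $B_j$ contributes at most $a|B_j|/n_j$ in absolute value to $Nc_N(z,A)$. Together, the complete copies contribute ${\rm o}(N)$. The last, incomplete copy has length ${\rm o}(N)$ by the choice of $r_j$. Thus $\overline c(z,A)=0$.
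\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
Theorem~\ref{t:main} and rescaling show that (a) implies (b). A $\pm1$-sequence of zero entropy has correlation $1$ with itself, so it fails \Sz{} and \Sa. Thus (b) implies (c).

Suppose that (a) fails. If the even elements of $\K$ are bounded by $K\geq 0$, let $\cH$ consist of all sets of cardinality at most $K$. If $d(\Lambda)=0$, let $\cH$ consist of the finite subsets of the translates of $\Lambda$. In both cases Proposition~\ref{p:codes} gives a sequence contradicting (c).
\end{proof}

\begin{Remark}
These counterexamples satisfy $z^2=1$. The classification is therefore unchanged if \ChKL{} is strengthened by allowing any number of additional factors $z^2(n+b)$, at other shifts $b$.
\end{Remark}

\subsection{\texorpdfstring{\ChKL{} need not imply \Chone}{(Ch K,Lambda) need not imply (Ch1)}}

One might try to prove Theorem~\ref{t:class} by recovering the missing correlations from the given ones. In general this is impossible, even when $\Lambda=\NS$. The role of divisibility below is familiar for finite sequences from the work of Cassaigne, Mauduit and S\'ark\"ozy \cite{CMS}.

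\begin{Prop}\label{p:div}
Let $\Lambda=\NS$. Then \ChKL{} implies \Chone{} for all $z\colon\NS\to[-1,1]$ if and only if $\K$ contains a multiple of every positive integer.
\end{Prop}
\begin{proof}
Assume that $\K$ has this property and that $z$ satisfies \ChKL. Fix $A$ and a Furstenberg system of $z$. Construct $P$ as in the proof of Proposition~\ref{p:key}, with $W=A$. If $k\in\K$ is a multiple of $2|A|$, then $\int\xi_A^{k/|A|}\,dP=0$. The exponent is even, so $\xi_A=0$ almost everywhere, and $\E Z_A=0$ by \eqref{bary}. As the Furstenberg system was arbitrary, $\overline c(z,A)=0$.

Conversely, suppose that $\K$ contains no multiple of $q$. Let $z$ be a concatenation of independent random words, each uniformly distributed among the words in $\{-1,1\}^q$ with product $1$. The mean of $\prod_{a\in A}z(n+a)$ is $1$ if $A+n$ is a union of the intervals occupied by these words, and is $0$ otherwise. By the law of large numbers, almost surely $\overline c(z,A)=0$ whenever $q\nmid|A|$, while $\overline c(z,\{1,\dots,q\})=1/q$.
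\end{proof}

For example, the orders $2,4,8,\dots$ imply \Sa{} but not \Chone.

\subsection{\texorpdfstring{Characterization of \Sa{} by approximation}{Characterization of (S) by approximation}}

The next result shows that, in a suitable sense, Theorem~\ref{t:main} accounts for all sequences satisfying \Sa. We use the following theorem from \cite{KKLR}: if $z$ satisfies \Sa, then in every Furstenberg system of $z$ the conditional expectation of $Z_0$ on the Pinsker $\sigma$-algebra is zero. The approximation is in the spirit of Gordin \cite{Go}.

\begin{Prop}\label{p:converse}
A sequence $z\in\{-1,0,1\}^{\NS}$ satisfies \Sa{} if and only if the following holds for every $\vep>0$. Each increasing sequence of integers has a subsequence $(N_j)$ for which there are $p\ge1$ and $z'\colon\NS\to[-2,2]$ with
$$
\limsup_{j\to\infty}\frac1{N_j}\sum_{n\le N_j}|z(n)-z'(n)|\le\vep
$$
and $c_{N_j}(z',A)\to0$ for all finite nonempty $A\subset p\NS$.
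\end{Prop}
\begin{proof}
The condition is sufficient by Theorem~\ref{t:main} and Remark~\ref{r:subseq}, applied to $z'/2$.

Suppose that $z$ satisfies \Sa, and pass to a subsequence along which $z$ is quasi-generic for a measure. The coordinate process is finite-valued, so the Pinsker $\sigma$-algebra is the tail $\bigcap_p\sigma(Z_n:n\ge p)$, see \cite{Pa}. By the quoted theorem and reverse martingale convergence, $G:=\E(Z_0\mid Z_n,\ n\ge p)$ satisfies $\|G\|_1\le\vep$ for some $p$. For finite nonempty $A\subset p\NS$, conditioning on the coordinates $n\ge p+\min A$ gives
\begin{equation}\label{mart}
\E\prod_{a\in A}(Z_0-G)\circ S^a=0.
\end{equation}

Let $G_l$ be a continuous version of $\E(Z_0\mid Z_p,\dots,Z_{p+l})$ bounded by $1$. Then $G_l\to G$ in $L^1$. Choose a further subsequence $(N_j)$, with $N_0=0$, so sparse that $N_{j-1}\le N_j/j$ and
$$
\frac1{N_j}\sum_{n\le N_j}|G_j-G_l|(S^nz)\le\|G_j-G_l\|_1+\frac1j\qquad(l\le j).
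$$
Set $z'(n):=z(n)-G_j(S^nz)$ for $N_{j-1}<n\le N_j$, and $z_l(n):=z(n)-G_l(S^nz)$ for all $n$. Then
$$
\limsup_{j\to\infty}\frac1{N_j}\sum_{n\le N_j}|z'(n)-z_l(n)|\le\|G-G_l\|_1.
$$
Along $(N_j)$, the mean of $|z-z_l|$ tends to $\|G_l\|_1$, and $c_{N_j}(z_l,A)$ tends to the left-hand side of \eqref{mart} with $G_l$ in place of $G$. Letting $l\to\infty$ proves both assertions.
\end{proof}

\section{Sequences satisfying \texorpdfstring{\ChKL}{(Ch K,Lambda)}}\label{s:ex}

\subsection{A lower bound for the entropy}

\begin{Prop}\label{p:entropy}
Suppose that $z\in\{-1,0,1\}^{\NS}$ satisfies \ChKL, where $\K$ contains infinitely many even numbers and $d(\Lambda)>0$. If the support of $z$ has upper density $\delta$, then
$$
h_{top}(z)\ge\tfrac12\,\delta\,d(\Lambda)\log2.
$$
\end{Prop}
\begin{proof}
Take a Furstenberg system of $z$ with $\E Z_0^2=\delta$, and take $W$ from Lemma~\ref{l:window}. Let $w\in\{-1,0,1\}^W$ have $s$ nonzero entries. Apply \eqref{key} with $\gamma=0$ and $\theta=w$. The product on the left is nonnegative, and it equals $2^s$ on the event $(Z_i)_{i\in W}=w$. The right-hand side is $2^{s/2}$. So this event has probability at most $2^{-s/2}$, and
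$$
H(Z_0,\dots,Z_{M-1})\ge H\big((Z_i)_{i\in W}\big)\ge\tfrac12\,\delta\,|W|\log2\ge\tfrac12\,\delta\,d(\Lambda)M\log2.
$$
Divide by $M$ and let $M\to\infty$.
\end{proof}

\begin{Remark}
It is asked in Section~5.3 of \cite{AKLR} whether a sequence of zero topological entropy can satisfy \Chone{} and fail \Ch. It cannot: by Proposition~\ref{p:entropy} its support has density zero, and then \Ch{} holds trivially. Since all orders are available in this question, Azuma's argument \cite{Az} could replace Proposition~\ref{p:key} here.
\end{Remark}

\subsection{Extremal examples}

\begin{Example}[equality at zero entropy]
Let $0\le\gamma\le1$, and let $z$ be generic for the Bernoulli measure on $\{-1,1\}^{\NS}$ with mean $\gamma$. Then $\overline c(z,A)=\gamma^{|A|}$, so $\gamma(z,\Lambda)=\gamma$ for every infinite $\Lambda$. Equality holds in \eqref{main} for the one-point system and $f=1$.
\end{Example}

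We now show that the entropy term is optimal.

\begin{Th}\label{t:sharp}
Let $\Lambda=p\NS$, and suppose that $\K$ contains only finitely many multiples of~$4$. There is $z\in\{-1,1\}^{\NS}$ satisfying \ChKL, with $\gamma(z,\Lambda)=0$ and $h_{top}(z)=\frac12d(\Lambda)\log2$, such that for every $h>0$,
$$
\sup_y\ \liminf_{N\to\infty}\frac1N\sum_{n\le N}y(n)z(n)=D\Big(\frac{2h}{d(\Lambda)}\Big).
$$
The supremum is taken over all $y\in\{-1,1\}^{\NS}$ with $h_{top}(y)\le h$.
\end{Th}

\begin{proof}
We may enlarge $\K$ so that it contains all positive integers not divisible by $4$. In view of Theorem~\ref{t:main} and Proposition~\ref{p:entropy}, it then suffices to obtain \ChKL, the upper bound for $h_{top}(z)$, and the lower bound for the supremum.

Assume first that $p=1$. Let $K\geq 0$ bound the multiples of $4$ in $\K$. By Proposition~\ref{p:codes}, there is $s\in\{-1,1\}^{\NS}$ of zero entropy whose correlations vanish for all odd orders and for all orders at most $K$. For $u\in\{-1,1\}^{\NS}$, define $\Theta u$ by
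$$
(\Theta u)(2n-1):=u(n),\qquad(\Theta u)(2n):=s(n)u(n).
$$
A block of length $2l$ in $\Theta u$ is determined by the parity of its position and by blocks of length $l+1$ in $u$ and in $s$. Hence
\begin{equation}\label{half}
h_{top}(\Theta u)\le\tfrac12h_{top}(u)\le\tfrac12\log2.
\end{equation}

Choose the $u(n)$ to be independent fair signs, and let $z:=\Theta u$. For $|A|\in\K$ and $e\in\{0,1\}$,
$$
\prod_{a\in A}z(2n+e+a)=\prod_{b\in B}u(n+b)\prod_{b\in B'}s(n+b).
$$
Here $B$ consists of those $b$ for which exactly one of $2b-1$ and $2b$ lies in $A+e$, and $B':=\{b:2b\in A+e\}$. If $B\ne\varnothing$, these random variables, indexed by $n$, are bounded and pairwise orthogonal. Their averages then tend to zero almost surely. If $B=\varnothing$, then $|B'|=|A|/2$ is odd or at most $K$, and the averages tend to zero by the choice of $s$. There are countably many sets $A$, so we can fix $u$ for which $z$ satisfies \ChKL.

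Let $h>0$ and $0<q<D(2h)$, so that $I(q)<2h$. Pick $\lfloor e^{2hn}\rfloor$ words of $\{-1,1\}^n$ independently and uniformly. The probability that a given word has scalar product less than $qn$ with all of them is at most
$$
\exp\big(-e^{n(2h-I(q)-{\rm o}(1))}\big),
$$
which is less than $2^{-n}$ for large $n$. So, for some $n$, there is $C\subset\{-1,1\}^n$ with $|C|\le e^{2hn}$ such that each word has scalar product at least $qn$ with an element of $C$. Cut $u$ into consecutive words of length $n$, replace each by such an element, and call the result $v$. By \eqref{concat} and \eqref{half}, the sequence $y:=\Theta v$ satisfies $h_{top}(y)\le h$. Moreover,
$$
y(2m-1)z(2m-1)=y(2m)z(2m)=u(m)v(m),
$$
so the lower limit of the averages of $yz$ is at least $q$. This settles the case $p=1$.

For general $p$, use the case $p=1$ with $ph$ in place of $h$, and repeat every symbol of $z$ and $y$ exactly $p$ times. This divides the entropies by $p$ and preserves the limiting averages of $yz$. The correlations of the new sequence with shifts in $p\NS$ are those of the old one. Since $d(p\NS)=1/p$, the proof is complete.
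\end{proof}

\begin{Remark}
Under \Chone, the left-hand side of \eqref{key} equals $1$. One can then replace $\psi(\beta)$ by $\log\cosh\beta$, and the bound in \eqref{main} becomes $D(h(x))$. The covering argument above, applied directly to $z$, shows that this bound is optimal for every $\pm1$-sequence satisfying \Chone.
\end{Remark}

Theorem~\ref{t:sharp} shows that \eqref{main} is the best bound valid for all sets of orders allowed by Theorem~\ref{t:class}. It does not determine the best bound for an individual $\K$ containing infinitely many multiples of $4$.

\begin{Qu}
Let $\K=\{2,4,8,\dots\}$ and $\Lambda=\NS$. What is the infimum of $h_{top}(z)$ over all $z\in\{-1,1\}^{\NS}$ satisfying \ChKL? By Proposition~\ref{p:entropy} and the example in Proposition~\ref{p:div} with $q=3$, it lies between $\frac12\log2$ and $\frac23\log2$.
\end{Qu}

\end{document}
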